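\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Law}{\mathcal{L}}

\title{Absolute continuity of a directing measure\\ via L\'evy's upward theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The predictive measures $\alpha_n$ of a conditionally identically distributed
sequence converge weakly, almost surely, to a random probability measure
$\alpha$. Berti, Pratelli and Rigo [\textit{Ann. Probab.} \textbf{41} (2013)
2090--2102] proved that $\alpha$ is a.s.\ absolutely continuous with respect to
a $\sigma$-finite measure $\lambda$ if and only if the finite dimensional
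distributions are absolutely continuous and $\alpha_n\to\alpha$ a.s.\ in total
variation. We derive this theorem from L\'evy's upward theorem for bounded real
random variables, without constructing a density for $\alpha$ and without
vector-valued martingales. Their two companion theorems, on atoms and on uniform
integrability, also receive short proofs. All three are obtained under the
original hypotheses.
\end{abstract}

\section{Three related conditions}\label{intro}

Fix a Polish space $S$, with Borel $\sigma$-field $\B$, and a $\sigma$-finite
measure $\lambda$ on $\B$. Let $X=(X_1,X_2,\ldots)$ be $S$-valued random
variables on $(\Omega,\mathcal{A},P)$. Put $\G_n=\sigma(X_1,\ldots,X_n)$, with
$\G_0$ trivial, and $\G_\infty=\sigma(X)$. For $n\geq0$, the \emph{predictive
measure} $\alpha_n$ is a regular conditional distribution of $X_{n+1}$ given
$\G_n$.

Our standing assumption is that $X$ is \emph{conditionally identically
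distributed} (c.i.d.): for every $n\geq0$, the variables $X_{n+1}$ and $X_{n+2}$
have the same conditional distribution given $\G_n$. By \cite{BPR04}, there is
then a $\G_\infty$-measurable random probability measure $\alpha$ on $S$ such
that
\[
\alpha_n\longrightarrow\alpha\quad\text{weakly, a.s.}
\]
Exchangeable sequences are c.i.d. For them, $\alpha$ is de Finetti's directing
measure, so that, given $\alpha$, the $X_n$ are i.i.d.\ with law $\alpha$.

Write $\|\mu-\nu\|=\sup_{B\in\B}|\mu(B)-\nu(B)|$. This note concerns the
relations between the conditions
\begin{gather}
\alpha\ll\lambda\quad\text{a.s.},\label{ac}\\
\Law(X_1,\ldots,X_n)\ll\lambda^n\quad\text{for all }n\geq1,\label{fdd}\\
\|\alpha_n-\alpha\|\longrightarrow0\quad\text{a.s.}\label{tv}
\end{gather}

\section{Motivations and earlier work}\label{mot}

In Bayesian terms, \eqref{ac} says that the prior is carried by laws having a
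density. Condition \eqref{fdd} is usually easy to check, but it is strictly
weaker. The gap was identified by Berti, Pratelli and Rigo
\cite[Theorem~1]{BPR13}:
\[
\eqref{ac}\quad\Longleftrightarrow\quad\eqref{fdd}\text{ and }\eqref{tv}.
\]
They also allowed $\alpha$ to have atoms \cite[Theorem~2]{BPR13}, and
characterized \eqref{ac} by uniform integrability of the predictive densities
\cite[Theorem~4]{BPR13}. Such criteria are now used to decide whether predictive
resampling produces a random density; see \cite{FHW,GLPR}.

The proof of the equivalence in \cite{BPR13} selects a jointly measurable
density $f(\omega,x)$ of $\alpha$, identifies $E\{f(\cdot,x)\mid\G_n\}$ as a
density of $\alpha_n$, and invokes the convergence theorem for martingales with
values in $L_1(\lambda)$. The recent extension to almost c.i.d.\ sequences by
Battiston and Cappello \cite[Section~4]{BC} starts from the same construction.
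For atoms, \cite{BPR13} runs the argument again on the conditional expectations
of the continuous part of $\alpha$. In the exchangeable case it adds the
Glivenko--Cantelli theorem, a uniform comparison of predictive and empirical
distribution functions, and a Borel isomorphism. The uniform integrability
criterion is proved there by weak compactness in $L_1$.

None of these tools is needed. We compare $\alpha_n$ with a \emph{nonrandom}
measure $\nu$, which requires only a real martingale. By separability, the
resulting inequality holds for all $\nu\ll\lambda$ outside a single null set.
One can then put $\nu=\alpha(\omega)$, and the main theorem follows.

The device of treating a countable dense set of constants first, and letting the
constant depend on the point afterwards, is classical. It is the usual argument
for Lebesgue points, and it occurs in proofs of vector martingale convergence;
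see \cite[Section~V-2]{N}, where suprema of countably many martingales are also
used. The simplification here comes from applying it directly to measures, with
a one-sided distance. The resulting Lemma~\ref{key} assumes nothing about
$\alpha$, and applies to any absolutely continuous piece of $\alpha(\omega)$,
whether or not that piece is measurable in $\omega$. The easy implications
below, and the localization to compact sets in Theorem~\ref{ui}, follow
\cite{BPR13}.

\section{Absolutely continuous limits of predictive measures}

\subsection{Preliminaries}

Write $\mu(h)=\int h\,d\mu$ and $\mu_K=\mu(\cdot\cap K)$. If $h$ is bounded and
continuous, the c.i.d.\ property makes $(\alpha_n(h))$ a bounded martingale,
whose limit is $\alpha(h)$. Hence $\alpha_n(h)=E\{\alpha(h)\mid\G_n\}$ a.s., and
the monotone class theorem extends this to bounded Borel $h$. In particular, for
$B\in\B$,
\begin{equation}\label{ce}
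\alpha_n(B)=E\{\alpha(B)\mid\G_n\}\quad\text{a.s.}
\end{equation}
The same theorem, starting from rectangles, extends \eqref{ce} to
\emph{$\G_n$-measurable random sets} $B$, meaning that
$\{(\omega,x):x\in B(\omega)\}\in\G_n\otimes\B$. L\'evy's upward theorem states
that $E(Z\mid\G_n)\to Z$ a.s.\ for each bounded, real, $\G_\infty$-measurable
$Z$.

Under \eqref{fdd}, let $g_n$ be a density of $\Law(X_1,\ldots,X_n)$, with
$g_0=1$. The elementary formula for conditional densities shows that, a.s.,
$\alpha_n$ has the $\lambda$-density
\[
f_n(x)=g_{n+1}(X_1,\ldots,X_n,x)\big/g_n(X_1,\ldots,X_n).
\]

Finally, fix a countable field $\B_0$ generating $\B$. For finite measures $\mu$
and $\nu$, define
\[
d(\mu,\nu)=\sup_{B\in\B}\{\mu(B)-\nu(B)\}=\sup_{B\in\B_0}\{\mu(B)-\nu(B)\}.
\]
The two suprema agree because $\{B:\mu(B)-\nu(B)\leq c\}$ is a monotone class.
Clearly $d(\mu,\nu)=0$ if $\mu\leq\nu$. If $\mu$ and $\nu$ are probability
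measures, passing to complements gives $d(\mu,\nu)=\|\mu-\nu\|$.

\subsection{Results}

\begin{lemma}\label{key}
There is a $P$-null set outside which, for every finite measure $\nu\ll\lambda$,
\begin{equation}\label{ineq}
\limsup_n d(\nu,\alpha_n(\omega))\leq d(\nu,\alpha(\omega)).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\nu$. The variable $Z=d(\nu,\alpha)$ is bounded and
$\G_\infty$-measurable. By \eqref{ce},
\[
\nu(B)-\alpha_n(B)=E\{\nu(B)-\alpha(B)\mid\G_n\}\leq E(Z\mid\G_n)
\quad\text{a.s.}
\]
Taking the supremum over $B\in\B_0$ gives $d(\nu,\alpha_n)\leq E(Z\mid\G_n)\to Z$
a.s. So \eqref{ineq} holds a.s.\ for this $\nu$. Since $L_1(\lambda)$ is
separable, the finite measures $\nu\ll\lambda$ have a countable
$\|\cdot\|$-dense subset. Outside one null set, \eqref{ineq} holds on that
subset, and hence for all $\nu\ll\lambda$, because both sides are $1$-Lipschitz
in $\nu$.
\end{proof}

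The main theorem is now immediate.

\begin{theorem}[{\cite[Theorem~1]{BPR13}}]\label{main}
For a c.i.d.\ sequence, \eqref{ac} is equivalent to \eqref{fdd} and \eqref{tv}
together.
\end{theorem}

\begin{proof}
Assume \eqref{ac}. Taking $\nu=\alpha(\omega)$ in \eqref{ineq} gives \eqref{tv}.
For \eqref{fdd}, use induction. Suppose $\Law(X_1,\ldots,X_n)\ll\lambda^n$ (no
assumption if $n=0$), let $\lambda^{n+1}(C)=0$, and put
$B=\{x:(X_1,\ldots,X_n,x)\in C\}$. By Fubini's theorem $\lambda(B)=0$ a.s., so
\eqref{ce} and \eqref{ac} yield
\[
P\{(X_1,\ldots,X_{n+1})\in C\}=E\,\alpha_n(B)=E\,\alpha(B)=0.
\]
Conversely, under \eqref{fdd} and \eqref{tv}, $\alpha$ is a.s.\ the setwise
limit of the measures $\alpha_n\ll\lambda$. It therefore vanishes on all
$\lambda$-null sets.
\end{proof}

Atoms only call for another choice of $\nu$. Let
$D(\omega)=\{x:\alpha(\omega)\{x\}>0\}$, a countable set, and let
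$\alpha_c=\alpha(\cdot\setminus D)$ be the continuous part of $\alpha$.

\begin{theorem}[{\cite[Theorem~2]{BPR13}}]\label{atoms}
Let $X$ be c.i.d.\ with $\alpha_c\ll\lambda$ a.s. Then \eqref{tv} is equivalent
to
\begin{equation}\label{pt}
\text{outside a single $P$-null set,}\quad
\alpha_n\{x\}\to\alpha\{x\}\ \text{ for all }x\in S.
\end{equation}
Every exchangeable sequence satisfies \eqref{pt}, and hence satisfies \eqref{tv}
if $\alpha_c\ll\lambda$ a.s.
\end{theorem}

\begin{proof}
Plainly \eqref{tv} implies \eqref{pt}. For the converse, splitting each $B\in\B$
into $B\setminus D$ and $B\cap D$ gives
\[
\|\alpha_n-\alpha\|=d(\alpha,\alpha_n)\leq
d(\alpha_c,\alpha_n)+\sum_{x\in D}\bigl(\alpha\{x\}-\alpha_n\{x\}\bigr)^+.
\]
The first term tends to $0$ a.s., by Lemma~\ref{key} with
$\nu=\alpha_c(\omega)\leq\alpha(\omega)$. The sum tends to $0$ a.s., by
\eqref{pt} and dominated convergence, its terms being at most $\alpha\{x\}$.

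Now let $X$ be exchangeable. For $n\geq k$, the singleton $\{X_k\}$ is a
$\G_n$-measurable random set. By \eqref{ce} and L\'evy's theorem, a.s.,
\[
\alpha_n\{X_k\}=E\bigl(\alpha\{X_k\}\mid\G_n\bigr)\longrightarrow\alpha\{X_k\}
\quad\text{for every }k.
\]
Given $\alpha$, the $X_k$ are i.i.d.\ with law $\alpha$, so a.s.\ each point of
the countable set $D$ occurs among them. This settles all $x\in D$. For
$x\notin D$, weak convergence gives $\limsup_n\alpha_n\{x\}\leq\alpha\{x\}=0$,
since $\{x\}$ is closed.
\end{proof}

The last theorem expresses \eqref{ac} through the predictive densities. Let $\K$
be the class of compact sets $K\subset S$ with $\lambda(K)<\infty$.

\begin{theorem}[{\cite[Theorem~4]{BPR13}}]\label{ui}
Let $X$ be c.i.d.\ and satisfy \eqref{fdd}. For $K\in\K$, consider the
statements:
\begin{itemize}
\item[\textup{(a)}] a.s., $(f_n:n\geq1)$ is uniformly integrable with respect to
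$\lambda_K$;
\item[\textup{(b)}] for some $p>1$, $\ \sup_n\int_K f_n^p\,d\lambda<\infty$ a.s.;
\item[\textup{(c)}] for some $p>1$, $\ \sup_nE\int_K f_n^p\,d\lambda<\infty$.
\end{itemize}
Then \eqref{ac} holds if and only if \textup{(a)} holds for every $K\in\K$.
Moreover, \textup{(c)} implies \textup{(b)} with the same $p$, and \textup{(b)}
implies \textup{(a)}.
\end{theorem}

\begin{proof}
Under \eqref{ac}, Theorem~\ref{main} shows that $f_n$ converges in
$L_1(\lambda)$ a.s., which gives (a).

Conversely, assume (a) for every $K\in\K$. Fix $K$ and put
$\varepsilon(c)=\sup_n\int_K(f_n-c)^+d\lambda$. Almost surely,
$\varepsilon(c)\to0$ as $c\to\infty$ and, by \eqref{ce} and L\'evy's theorem,
\[
\alpha(B\cap K)=\lim_n\int_{B\cap K}f_n\,d\lambda
\leq c\,\lambda(B\cap K)+\varepsilon(c)
\quad\text{for all }B\in\B_0,\ c>0.
\]
That is, $d(\alpha_K,c\lambda_K)\leq\varepsilon(c)$. So any $\lambda$-null set
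has $\alpha_K$-measure at most $\inf_c\varepsilon(c)=0$, and
$\alpha_K\ll\lambda$ a.s. By $\sigma$-finiteness and the inner regularity of
finite Borel measures on $S$, some countable union $H$ of members of $\K$ has
$\lambda(H^c)=0$. As $E\,\alpha(H^c)=P(X_1\in H^c)=0$, condition \eqref{ac}
follows.

Next, (b) implies (a) because $f_n1_{\{f_n>c\}}\leq c^{1-p}f_n^p$. Finally,
assume (c) and put $q=p/(p-1)$. Take a countable set $\mathcal{H}$ of bounded
Borel functions, vanishing off $K$, which is dense in the unit ball of
$L_q(\lambda_K)$. Then
\[
M_n:=\Bigl(\int_Kf_n^p\,d\lambda\Bigr)^{1/p}
=\sup_{h\in\mathcal{H}}\alpha_n(h)\quad\text{a.s.},
\]
and $\sup_nEM_n<\infty$ by (c). Being a supremum of countably many martingales,
$(M_n)$ is a submartingale. It thus converges a.s.\ to a finite limit, and (b)
holds.
\end{proof}

Two remarks may be added.

First, Lemma~\ref{key} also describes what happens when \eqref{fdd} holds but
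\eqref{ac} fails. Let $\alpha=\alpha_a+\alpha_s$ be the Lebesgue decomposition
with respect to $\lambda$. Since $\alpha_n\ll\lambda$ a.s.,
\[
\alpha_s(S)\leq\|\alpha_n-\alpha\|\leq\alpha_s(S)+d(\alpha_a,\alpha_n)
\quad\text{a.s.}
\]
Taking $\nu=\alpha_a(\omega)$ in the lemma, we get
$\|\alpha_n-\alpha\|\to\alpha_s(S)$ a.s.

Second, the proof of the lemma uses only \eqref{ce} and the
$\G_\infty$-measurability of $\alpha$. If $X$ is exchangeable, then
$P\{(X_{n+1},\ldots,X_{n+k})\in B\mid\G_n\}=E\{\alpha^k(B)\mid\G_n\}$ a.s., so
the lemma applies on $S^k$, with $\lambda^k$ in place of $\lambda$. Under
\eqref{ac}, these $k$-step predictive measures therefore converge to $\alpha^k$
a.s.\ in total variation, as noted in \cite{BPR13}.

To conclude, we recall why \eqref{fdd} alone does not give \eqref{ac}. The
construction is that of \cite[Example~5]{BPR13}, with different constants. A
direct covering replaces the theorem on Hausdorff dimension quoted there.

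\begin{example}
Let $\lambda$ be Lebesgue measure on $S=\mathbb{R}$. Take independent variables
$V_m$ and $Y_{m,n}$, with $V_m$ uniform on $(0,2^{-m^2})$ and $Y_{m,n}$ uniform
on $\{0,1\}$, and put $X_n=\sum_{m\geq1}V_mY_{m,n}$. Given $(V_m)$, the $X_n$
are i.i.d. So $X$ is exchangeable, and $\alpha$ is the conditional law of $X_1$
given $(V_m)$.

For each $m$, the support of $\alpha$ is covered by $2^m$ closed intervals of
length $\sum_{j>m}2^{-j^2}\leq2^{-m^2}$. Since $2^m2^{-sm^2}\to0$ for every
$s>0$, the support has Hausdorff dimension $0$, and $\alpha$ is a.s.\ singular.

On the other hand, fix $n$. Almost surely, there are indices $m_1,\ldots,m_n$
such that $(Y_{m_i,1},\ldots,Y_{m_i,n})$ is the $i$th unit vector of
$\mathbb{R}^n$ for each $i$. Given the array $Y$, the vector $(X_1,\ldots,X_n)$
is then the sum of $(V_{m_1},\ldots,V_{m_n})$ and an independent vector, and so
has a density. Hence \eqref{fdd} holds.
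\end{example}

\end{document}
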